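\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\coin}{\operatorname{coin}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{The Gap Between Illumination and Fractional Illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential order of the largest ratio between the
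illumination number and the fractional illumination number of a centrally
symmetric convex body in $\R^n$. It is $2^{n+o(n)}$, and the same holds for
covering and fractional covering by translates of a symmetric body. In
particular, for every $\eps>0$ there are bodies which need $c(\eps)2^n$
illuminating directions, but whose fractional illumination number is at most
$(1+\eps)^n$. There are also bodies with fractional illumination number at
most $2+\eps$ which need $\exp(c\sqrt{\eps n})$ directions. Finally, we
answer in the negative a question of Bezdek and Khan on the covering index.
\end{abstract}

\noindent\textbf{Keywords}: Illumination, covering numbers, fractional
covering, integrality gap, Hadwiger's conjecture, covering index.

\section{Introduction}

\subsection{Background and Motivation}

The illumination number of a convex body $K\sub\R^n$ is the least number of
directions needed to light up its boundary. It is also the least number of
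smaller homothetic copies of $K$ which cover $K$. The Levi--Hadwiger
conjecture asserts that it never exceeds $2^n$, the value for the cube; see
the survey \cite{BK18}.

Like any covering problem, this one has a linear relaxation, in which a
finite set of directions or translates is replaced by a measure. Fractional
illumination was introduced by Nasz\'odi \cite{Na09}. Fractional covering
numbers of convex bodies were introduced by Artstein-Avidan and Raz
\cite{AR11}, and developed by Artstein-Avidan and Slomka \cite{AS15,AS21}. The
relaxed quantities are much easier to handle. They obey linear programming
duality, good measures can often be written down, and the fractional form of
the conjecture is known for centrally symmetric bodies \cite{Na09,AS15}.

This raises the question of how much the relaxation loses. Several results
point to a small loss. For a polytope with $v$ vertices the two illumination
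numbers differ by a factor of at most $1+\ln v$, by Lov\'asz's theorem
\cite{Lo75}. A fractional covering can be turned into a genuine one at a
logarithmic cost, if the covering body may be enlarged slightly
\cite{AS15,Na16}. For a smooth body the two illumination numbers are $n+1$ and
$2$, and for a product of $k$ discs they are $2^{k+1}-1$ and $2^k$
\cite{RSS24}. On the other hand, Nasz\'odi and Taschuk \cite{NT10} showed that
the translates of a convex body can have infinite VC-dimension, so the usual
rounding by $\eps$-nets is not available. They also found an exponential gap
between the transversal and packing numbers of translates. We know of no
earlier convex body whose two illumination numbers differ by more than a
polynomial factor in the dimension.

In this note we show that the loss can be essentially total. A symmetric body
may need a fixed proportion of $2^n$ directions while its fractional
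illumination number grows at an arbitrarily small exponential rate. This
settles the question, on the exponential scale, for symmetric bodies. The
examples do not bear on the truth of the Levi--Hadwiger conjecture. They show
that it cannot be approached by rounding, body by body, an optimal fractional
illumination.

\subsection{Definitions}

Throughout, a convex body is a compact convex set with non-empty interior, and
it is called symmetric if $K=-K$.

\subsubsection{Illumination numbers}

A vector $u\in\R^n$ \emph{illuminates} a point $x\in\partial K$ if
$x+tu\in\inte K$ for some $t>0$. These vectors form an open convex cone, which
we denote by $T_x(K)$. The illumination number $I(K)$ is the least size of a
set which meets $T_x(K)$ for every $x\in\partial K$. The fractional
illumination number is
\[
I^*(K)=\inf\{\mu(\R^n):\ \mu(T_x(K))\ge1\ \text{ for all }x\in\partial K\},
\]
where $\mu$ ranges over non-negative Borel measures. Counting measures show
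that $I^*(K)\le I(K)$. We also have $I^*(K)\ge2$, because two points on
opposite parallel supporting hyperplanes have disjoint cones.

\subsubsection{Covering numbers}

For convex bodies $K,T\sub\R^n$, let $N(K,T)$ be the least number of
translates of $T$ which cover $K$. The fractional covering number is
\[
N^*(K,T)=\inf\{\mu(\R^n):\ \mu*\one_T\ge\one_K\}.
\]
For $n\ge3$ we write $\theta_n=n\ln n+n\ln\ln n+5n$.

\subsection{Main Results}

\subsubsection{The size of the gap}

\begin{thm}\label{thm:main}
Let $k\ge3$ and $n>\binom{k+1}{2}$ be integers. There is a symmetric convex
body $K\sub\R^n$ with
\[
I(K)\ge2^{\,n-\binom{k+1}{2}}\qquad\text{and}\qquad
I^*(K)\le k\,2^{k+5}\,4^{n/(k-2)}.
\]
\end{thm}

Let $\eps\in(0,1)$ and let $n$ be large. Fixing a large $k=k(\eps)$ gives
bodies with
\[
I(K)\ge c(\eps)\,2^n\qquad\text{and}\qquad I^*(K)\le(1+\eps)^n .
\]
Taking $k=\lfloor\sqrt{\eps n}\rfloor$ instead gives $I(K)\ge2^{(1-\eps)n}$
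and $I^*(K)\le\exp(C(\eps)\sqrt n)$. An intermediate choice shows that the
ratio can be as large as the classical volume bound allows, up to a
subexponential factor.

\begin{thm}\label{thm:ratio}
There is a universal constant $C>0$ such that for every $n\ge3$,
\[
2^{\,n-Cn^{2/3}}\le\sup_K\frac{I(K)}{I^*(K)}
\le\sup_{K,T}\frac{N(K,T)}{N^*(K,T)}\le2^n\theta_n .
\]
The first supremum is over symmetric convex bodies $K\sub\R^n$. The second is
over convex bodies $K,T\sub\R^n$ with $T$ symmetric.
\end{thm}

We do not claim that the error term $n^{2/3}$ is optimal.

\subsubsection{Bodies with almost minimal fractional illumination number}

The ratio can be superpolynomial even when $I^*(K)$ is close to its least
possible value.

\begin{thm}\label{thm:two}
For every $\eps\in(0,1)$ and every $n\ge n_0(\eps)$ there is a symmetric
convex body $K\sub\R^n$ with
\[
I^*(K)\le2+\eps\qquad\text{and}\qquad I(K)\ge2^{\sqrt{\eps n}/3}.
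\]
\end{thm}

By Fubini's theorem, whichever probability measure is placed on the boundary
of such a body, a single direction illuminates almost half of it. Thus no
argument which compares the measure of $\partial K$ with the measure of an
illuminated region can prove even that $I(K)\ge4$.

\subsubsection{Covering by half-size copies}

Our examples use cubes placed at many different scales. The same device, in a
much simpler form, determines the exponential order of the largest doubling
constant of an $n$-dimensional normed space.

\begin{thm}\label{thm:half}
For $n\ge3$, the maximum of $N(K,\frac12K)$ over symmetric convex bodies
$K\sub\R^n$ lies between $3^{n-1}$ and $3^n\theta_n$.
\end{thm}

It follows that in high dimensions the Euclidean ball does not maximize the
covering index, which answers a question of Bezdek and Khan \cite{BK16}.

The paper is organized as follows. Section \ref{sec:basic} collects some
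elementary facts. In Section \ref{sec:cones} we construct families of convex
cones which are easy to pierce fractionally and hard to pierce by points.
Section \ref{sec:bodies} contains the main construction, which turns an
arbitrary finite family of cones into the illumination problem of a single
body, and the proofs of Theorems \ref{thm:main}, \ref{thm:ratio} and
\ref{thm:two}. Section \ref{sec:index} is devoted to Theorem \ref{thm:half}
and the covering index.

\section{Basic facts and inequalities}\label{sec:basic}

\subsubsection*{Illumination and polarity}

Suppose that $0\in\inte K$ and let $L=K^\circ$ be the polar body. For
$x\in\partial K$ put
\[
F_x=\{p\in L:\iprod px=1\}.
\]
This is a non-empty compact convex subset of $\partial L$. The following
description of illumination is classical, see \cite{Be91,BK18}.

\begin{fact}\label{fact:polar}
A vector $u$ illuminates $x\in\partial K$ if and only if $\iprod pu<0$ for all
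$p\in F_x$. Moreover, every convex subset of $\partial L$ is contained in some
$F_x$.
\end{fact}

\begin{proof}
The gauge of $K$ is the support function of $L$. Its one-sided derivative at
$x$ in the direction $u$ is $\max_{p\in F_x}\iprod pu$. By convexity, the
gauge drops below $1$ somewhere on the ray $x+tu$, $t>0$, exactly when this
derivative is negative. For the second assertion, separate the given convex
set from $\inte L$ by a hyperplane.
\end{proof}

\subsubsection*{Illumination and covering}

\begin{fact}\label{fact:homothets}
For every convex body $K$ one has $N(K,\lambda K)\ge I(K)$ for
$0<\lambda<1$, and
\[
\inf_{0<\lambda<1}N^*(K,\lambda K)\le I^*(K).
\]
\end{fact}

\begin{proof}
Assume that $0\in\inte K$. If $x\in\partial K$ lies in $z+\lambda K$, then
$-z$ illuminates $x$. This gives the first inequality.

Let $\mu$ be a finite measure with $\mu(T_x(K))\ge1$ for all
$x\in\partial K$, and let $\eps\in(0,1)$. For $t>0$ and $0<\lambda\le1$ set
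\[
U(t,\lambda)=\bigl\{x\in K:\ \mu\{u:x+tu\in\lambda\inte K\}>1-\eps\bigr\}.
\]
By Fatou's lemma these sets are open in $K$. As $t\downarrow0$ the sets
$U(t,1)$ increase, by convexity, and their union is $K$. Hence $U(t,1)=K$ for
some $t$. For this $t$, the sets $U(t,\lambda)$ increase to $K$ as
$\lambda\uparrow1$, so $U(t,\lambda)=K$ for some $\lambda<1$. The image $\nu$
of $\mu$ under $u\mapsto-tu$ then satisfies
$\nu*\one_{\lambda K}\ge(1-\eps)\one_K$. Therefore
$N^*(K,\lambda K)\le\mu(\R^n)/(1-\eps)$.
\end{proof}

\subsubsection*{A volume bound}

Rogers and Zong \cite{RZ97} proved that for convex bodies $K,T\sub\R^n$,
$n\ge3$,
\begin{equation}\label{eq:RZ}
N(K,T)\le\theta_n\frac{\vol(K-T)}{\vol(T)} .
\end{equation}
We combine this with two properties of fractional coverings which appear in
\cite{AS21}: they survive the addition of a common summand, and their mass is
at least the ratio of the volumes.

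\begin{fact}\label{fact:upper}
If $n\ge3$ and $T$ is symmetric, then $N(K,T)\le2^n\theta_nN^*(K,T)$.
\end{fact}

\begin{proof}
Suppose that $\mu*\one_T\ge\one_K$. For $x\in K$ and $y\in T$ we have
$x-T\sub x+y-2T$, and so $\mu*\one_{2T}\ge\one_{K+T}$. Integrating gives
$\vol(K+T)\le2^n\vol(T)\,\mu(\R^n)$. Since $K-T=K+T$, the claim follows from
\eqref{eq:RZ}.
\end{proof}

\subsubsection*{Strict convexity outside a given set}

\begin{fact}\label{fact:strict}
Let $G\sub\R^n$ be a non-empty compact convex set. There is a convex function
$g:\R^n\to[0,\infty)$ which vanishes on $G$, tends to infinity at infinity,
and is affine on no non-degenerate segment other than those contained in $G$.
\end{fact}

\begin{proof}
List the closed Euclidean balls with rational center $z_i$ and rational radius
$r_i$ which contain $G$. Their intersection is $G$. The series
\[
g(p)=\sum_{i\ge1}\frac{2^{-i}}{1+|z_i|^2}\,\max\{|p-z_i|^2-r_i^2,\,0\}
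\]
converges everywhere. Its sum is convex, vanishes on $G$ and tends to
infinity. If $g$ is affine on a non-degenerate segment, then so is each of its
convex summands. The $i$-th summand is strictly convex near every point
outside the $i$-th ball. Hence the segment lies in all the balls.
\end{proof}

\section{Piercing families of convex cones}\label{sec:cones}

By a \emph{family of cones} in $\R^m$ we mean a finite non-empty family $\CC$
of non-empty open convex cones, none of which is $\R^m$. Let $\tau(\CC)$ be
the least size of a set which meets every member of $\CC$. Let $\tau^*(\CC)$
be the least total mass of a measure which gives every member mass at least
$1$. Only the membership pattern of a point matters here, so $\tau^*(\CC)$ is
the value of a finite linear program, and is attained by a finitely supported
measure.

We need families for which $\tau$ is much larger than $\tau^*$. Comparing the
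two is a form of the weak $\eps$-net problem, see \cite{AKMM02}. Proposition
\ref{prop:sets} below is a version of Matou\v{s}ek's lower bound in high
dimension \cite{Ma02}, with $\tau^*$ close to $1$. For Theorem \ref{thm:main}
we need $\tau$ to be a high power of $\tau^*$ in a fixed dimension, which the
bounds of \cite{Ma02,BMN11} do not provide. We obtain both kinds of family
from non-negative matrices of low rank which have many zeros but no large zero
submatrix. The matrices themselves are familiar. Disjointness of small sets is
used in this way by Lovett \cite{Lov16}, and lattice configurations appear in
work on point--hyperplane incidences \cite{BrK03,SS22}.

\subsection{Non-negative matrices}

\begin{lem}\label{lem:matrix}
Let $(\xi_x)_{x\in X}$ and $(\eta_y)_{y\in Y}$ be finite non-empty families of
vectors in $\R^m$. Assume that all the $\xi_x$ lie in an open half-space
bounded by a hyperplane through the origin, and that
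$\iprod{\xi_x}{\eta_y}\ge0$ for all $x,y$. Call $(x,y)$ a zero if
$\iprod{\xi_x}{\eta_y}=0$. Suppose that for some $\alpha,\beta>0$:
\begin{enumerate}
\item[(i)] for every $y\in Y$ there are at least $\alpha|X|$ zeros $(x,y)$;
\item[(ii)] if $X'\times Y'$ consists of zeros, then
$|X'||Y'|\le\beta|X||Y|$.
\end{enumerate}
Then for every $\delta\in(0,1)$ there is a family of cones $\CC$ in $\R^m$
with
\[
\tau^*(\CC)\le\frac1{(1-\delta)\alpha}\qquad\text{and}\qquad
\tau(\CC)\ge\frac{\delta\alpha}{\beta}.
\]
\end{lem}

\begin{proof}
After multiplying the $\xi_x$ by positive numbers we may assume that they lie
in an affine hyperplane $H$ with $0\notin H$. Call $A\sub X$ large if
$|A|\ge(1-\delta)\alpha|X|$, and put $P_A=\conv\{\xi_x:x\in A\}$.

We claim that a set $V\sub H$ with $|V|<\delta\alpha/\beta$ misses $P_A$ for
some large $A$. For $v\in V$ define
\[
Y_v=\{y\in Y:\iprod v{\eta_y}=0\},\qquad
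X_v=\{x\in X:(x,y)\text{ is a zero for all }y\in Y_v\},
\]
and let $Z=\bigcup_{v\in V}X_v\times Y_v$. By (ii) we have
$|Z|<\delta\alpha|X||Y|$. So there is $y_0\in Y$ such that fewer than
$\delta\alpha|X|$ of the pairs $(x,y_0)$ belong to $Z$. By (i), the set
\[
A=\{x\in X:\ (x,y_0)\text{ is a zero and }(x,y_0)\notin Z\}
\]
is large. Suppose that some $v\in V$ is a convex combination
$\sum_{x\in A}\lambda_x\xi_x$, and pick $x_0\in A$ with $\lambda_{x_0}>0$.
Clearly $y_0\in Y_v$. For every $y\in Y_v$ the non-negative numbers
$\lambda_x\iprod{\xi_x}{\eta_y}$ add up to zero, so $(x_0,y)$ is a zero. Thus
$x_0\in X_v$ and $(x_0,y_0)\in Z$, contrary to $x_0\in A$. This proves the
claim.

Let $U_A$ be the open $\rho$-neighborhood of $P_A$ in $H$, with respect to
some polyhedral norm. There are finitely many sets $P_A$, and they are
compact. Hence, for small $\rho$, a subfamily of the $U_A$ has a common point
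only if the corresponding $P_A$ do. Let $\CC$ consist of the cones
$\{tz:t>0,\ z\in U_A\}$ with $A$ large. A set meeting all these cones yields a
set of no larger size meeting all the $P_A$ with $A$ large, and so
$\tau(\CC)\ge\delta\alpha/\beta$. To bound $\tau^*(\CC)$, place the mass
$1/((1-\delta)\alpha|X|)$ at $\xi_x$ for each $x\in X$.
\end{proof}

\subsection{Two examples}

\begin{prop}\label{prop:sets}
Let $\delta\in(0,1)$ and let $k,m$ be positive integers with
$k^2\le\delta m$. There is a family of cones $\CC$ in $\R^m$ with
\[
\tau^*(\CC)\le(1-\delta)^{-2}\qquad\text{and}\qquad
\tau(\CC)\ge\delta(1-\delta)4^k .
\]
\end{prop}

\begin{proof}
Let $X=Y$ be the family of $k$-element subsets of $\{1,\dots,m\}$, and let
$\xi_x$ and $\eta_y$ be indicator vectors. The zeros are the disjoint pairs. A
random $k$-set meets a given one with probability at most $k^2/m\le\delta$, so
(i) holds with $\alpha=1-\delta$. Suppose that $X'\times Y'$ consists of
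zeros, and that the union of the members of $X'$ has $s$ elements. Then
\[
\frac{|X'||Y'|}{|X||Y|}\le\binom sk\binom{m-s}k\binom mk^{-2}
\le\Bigl(\frac sm\Bigr)^k\Bigl(1-\frac sm\Bigr)^k\le4^{-k}.
\]
Now apply Lemma \ref{lem:matrix} with $\beta=4^{-k}$.
\end{proof}

\begin{prop}\label{prop:lattice}
Let $k\ge3$ and $q\ge2$ be integers with $q^{k-2}\ge2k$, and let
$m=\binom{k+1}2$. There is a family of cones $\CC$ in $\R^m$ with
\[
\tau^*(\CC)\le k\,2^{k+2}q^2\qquad\text{and}\qquad
\tau(\CC)\ge\frac{q^{k-2}}{4k}.
\]
\end{prop}

\begin{proof}
Let $X=Y$ be the set of non-zero $x\in\mathbb Z^k$ with
$\|x\|_\infty\le q-1$, and put $M=|X|=(2q-1)^k-1$. Identify $\R^m$ with the
space of symmetric $k\times k$ matrices, with the trace inner product, and set
$\xi_x=xx^{\mathsf T}$ and $\eta_y=yy^{\mathsf T}$. Each $\xi_x$ has positive
trace, and $\iprod{\xi_x}{\eta_y}=\iprod xy^2\ge0$. The zeros are the
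orthogonal pairs.

Fix $y\in Y$. On $\{0,\dots,q-1\}^k$ the function $\iprod\cdot y$ takes at
most $k(q-1)^2+1\le kq^2$ values. So one value is taken at $q^{k-2}/k$ or more
points. Subtracting one of these points from the others, we get at least
$q^{k-2}/k-1\ge q^{k-2}/(2k)$ elements of $X$ which are orthogonal to $y$.
Thus (i) holds with
\[
\alpha=\frac{q^{k-2}}{2kM}\ge\frac1{k\,2^{k+1}q^2}.
\]

Next suppose that $X'\times Y'$ consists of zeros. Then $X'$ and $Y'$ span
orthogonal subspaces, of dimensions $j$ and $j'$ with $j+j'\le k$. A
$j$-dimensional subspace projects injectively onto some $j$ coordinates, so it
contains at most $(2q-1)^j-1$ points of $X$. Therefore $|X'||Y'|\le M$, and
(ii) holds with $\beta=1/M$. Apply Lemma \ref{lem:matrix} with $\delta=1/2$.
\end{proof}

\section{From families of cones to convex bodies}\label{sec:bodies}

The cones $T_x(K)$ of a single body are far from arbitrary, since $T_x(K)$
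contains $\inte K-x$ for every $x$. Nevertheless, every piercing problem can
be built into an illumination problem. It can then be bypassed only at the
price of illuminating a cube.

\begin{thm}\label{thm:transfer}
Let $\CC$ be a family of cones in $\R^m$ and let $n>m$. There is a symmetric
convex body $K\sub\R^n$ with
\[
I(K)\ge\min\{\tau(\CC),\,2^{n-m}\}\qquad\text{and}\qquad
I^*(K)\le2\tau^*(\CC).
\]
\end{thm}

We first deduce the main results from Theorem \ref{thm:transfer}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\binom{k+1}2$ and $q=\lceil2^{n/(k-2)}\rceil$. Since $2^m\ge4k$, we
have $q^{k-2}\ge2^n\ge2k$, and Proposition \ref{prop:lattice} applies. As
$q\le2\cdot2^{n/(k-2)}$, it gives a family with
\[
\tau(\CC)\ge\frac{2^n}{4k}\ge2^{n-m}\qquad\text{and}\qquad
\tau^*(\CC)\le k\,2^{k+4}\,4^{n/(k-2)}.
\]
Theorem \ref{thm:transfer} completes the proof.
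\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
The second inequality follows from Fact \ref{fact:homothets}, and the third is
Fact \ref{fact:upper}. For the first, let $n$ be large and use Theorem
\ref{thm:main} with $k=\lfloor n^{1/3}\rfloor$. It gives
\[
\log_2\frac{I(K)}{I^*(K)}\ge n-\binom{k+1}2-\frac{2n}{k-2}-k-5-\log_2k
\ge n-Cn^{2/3}.
\]
The ratio is always at least $1$, so the remaining values of $n$ are covered
by increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Use Proposition \ref{prop:sets} with $\delta=\eps/8$, $m=\lfloor n/2\rfloor$
and $k=\lfloor\sqrt{\delta m}\rfloor$. Theorem \ref{thm:transfer} gives a body
with
\[
I^*(K)\le\frac2{(1-\delta)^2}\le\frac2{1-\eps/4}\le2+\eps
\]
and $I(K)\ge\min\{\delta(1-\delta)4^k,\,2^{n/2}\}$. As $n\to\infty$ we have
$2k=(\frac12+o(1))\sqrt{\eps n}$, so this minimum is eventually at least
$2^{\sqrt{\eps n}/3}$.
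\end{proof}

\subsection{The construction}

We shall build the polar body in $\R^{n-m}\times\R^m$. Each cone of $\CC$ is
represented by a base of its polar cone, and over this base we place a
cross-polytope. The bases may overlap. However, a base can be shrunk towards
the origin without changing the cone it represents, and at widely separated
scales all of them fit into one body. The rest of the boundary is made
strictly convex.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Write $\CC=\{C_1,\dots,C_J\}$ and $d=n-m$. Points of $\R^n$ are written as
$p=(a,b)$ with $a\in\R^d$ and $b\in\R^m$.

\medskip\noindent\emph{Step 1: bases of the polar cones.}
For $c_j\in C_j$, put
\[
D_j=\{b\in\R^m:\ \iprod b{c_j}=-1\ \text{ and }\ \iprod bv\le0
\text{ for all }v\in C_j\}.
\]
This set is convex. It is compact because $c_j$ is an interior point of $C_j$,
and it is non-empty because $C_j\ne\R^m$. Moreover,
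\begin{equation}\label{eq:dual}
v\in C_j\quad\Longleftrightarrow\quad\iprod bv<0\ \text{ for all }b\in D_j .
\end{equation}
Indeed, a non-zero linear functional which is non-positive on the open set
$C_j$ is negative there. Conversely, if $v\notin C_j$, separation gives
$b\ne0$ which is non-positive on $C_j$ and satisfies $\iprod bv\ge0$. A
positive multiple of $b$ lies in $D_j$.

\medskip\noindent\emph{Step 2: separating the scales.}
Replacing $c_j$ by $tc_j$, $t>0$, replaces $D_j$ by $D_j/t$. So we may choose
$c_1,c_2,\dots$ successively, each long enough that
\begin{equation}\label{eq:scales}
|\iprod b{c_i}|\le\tfrac12\qquad\text{whenever }i<j\text{ and }b\in D_j .
\end{equation}
For numbers $h_j\in(0,1)$, consider the affine functions
\[
\ell_j(b)=h_j\bigl(-2\iprod b{c_j}-1\bigr).
\]
Choose $h_1,h_2,\dots$ successively, with $h_i$ so small that
$\ell_i(\pm b)<h_j$ for all $j<i$ and $b\in D_j$. For $i<j$ and $b\in D_j$ we
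have $\ell_i(\pm b)\le0$, by \eqref{eq:scales}. Altogether, every $b\in D_j$
satisfies
\begin{equation}\label{eq:active}
\ell_j(b)=h_j,\qquad\ell_j(-b)=-3h_j<h_j,\qquad
\ell_i(\pm b)<h_j\quad(i\ne j).
\end{equation}

\medskip\noindent\emph{Step 3: the body.}
Let
\[
G_j=\{(a,b):\ \|a\|_1\le1-h_j,\ b\in D_j\},
\]
and let $g_j$ be the function which Fact \ref{fact:strict} assigns to $G_j$.
For $\sigma\ge0$ define the convex functions
\[
\Phi_j(a,b)=\|a\|_1+\ell_j(b)+\sigma g_j(a,b).
\]
On $G_j$ we have $\Phi_j(a,b)=\|a\|_1+h_j\le1$ for every $\sigma$. When
$\sigma=0$, it follows from \eqref{eq:active} that for all $j$ and all
$p\in G_j$,
\[
\Phi_j(0)<1,\qquad\Phi_j(-p)<1,\qquad\Phi_i(\pm p)<1\quad(i\ne j).
\]
By compactness, these strict inequalities persist for some $\sigma>0$, which
we now fix. Set
\[
L=\{p\in\R^n:\ \Phi_j(p)\le1\text{ and }\Phi_j(-p)\le1\text{ for all }j\}.
\]
This is a closed symmetric convex set. It contains every $G_j$ and has the
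origin in its interior. It is bounded, since on $L$ we have
$\sigma g_1(p)-2h_1\le\Phi_1(p)+\Phi_1(-p)\le2$. The functions $\Phi_j$ are
convex and smaller than $1$ at the origin, so a point of $L$ lies on
$\partial L$ exactly when one of the defining inequalities is an equality. We
let $K=L^\circ$.

\medskip\noindent\emph{Step 4: the lower bound for $I(K)$.}
For $1\le j\le J$ and $w\in\{-1,1\}^d$ let
\[
F_{j,w}=\bigl((1-h_j)\conv\{w_1e_1,\dots,w_de_d\}\bigr)\times D_j .
\]
This is a convex subset of $G_j$ on which $\Phi_j=1$, so it lies in
$\partial L$.

Suppose that the vectors $(u_1,v_1),\dots,(u_s,v_s)$ illuminate all of
$\partial K$, and that $s<\tau(\CC)$. Then some cone $C_j$ contains none of
$v_1,\dots,v_s$. Fix this $j$, and let $w\in\{-1,1\}^d$. By Fact
\ref{fact:polar} there is an index $l$ such that
\[
\iprod a{u_l}+\iprod b{v_l}<0\qquad\text{for all }(a,b)\in F_{j,w}.
\]
By \eqref{eq:dual} we may choose $b\in D_j$ with $\iprod b{v_l}\ge0$. Taking
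$a=(1-h_j)w_ie_i$, we get $w_i\iprod{e_i}{u_l}<0$ for every $i\le d$. Thus
$u_l$ determines $w$. Different sign vectors therefore need different indices,
and $s\ge2^d$. This proves that $I(K)\ge\min\{\tau(\CC),2^d\}$.

\medskip\noindent\emph{Step 5: the upper bound for $I^*(K)$.}
We first show that for every $x\in\partial K$, the set $F_x$ is either a single
point or is contained in one of the sets $\pm G_j$. Suppose that $F_x$ has
more than one point, and let $p$ lie in its relative interior. Replacing $x$
by $-x$ if necessary, we have $\Phi_j(p)=1$ for some $j$. The convex function
$\Phi_j$ attains its maximum over $F_x$ at a relative interior point, so it is
constant on $F_x$. Each of its three convex summands is then affine on $F_x$.
Since $\sigma>0$, this applies to $g_j$, and Fact \ref{fact:strict} gives
$F_x\sub G_j$.

Let $\nu$ be a finitely supported measure on $\R^m$ of total mass
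$\tau^*(\CC)$ with $\nu(C_j)\ge1$ for all $j$. If an atom $v$ of $\nu$ lies in
$C_j$, then by \eqref{eq:dual} the vector $(0,v)$ has negative inner product
with every point of the compact set $G_j$. Choose $r>0$ so small that, for
each such pair $v,j$, the same is true of every vector in the Euclidean ball
of radius $r$ about $(0,v)$ in $\R^n$. Let $\mu_0$ be obtained by spreading
the mass of each atom $v$ uniformly over its ball, and define
$\mu(A)=\mu_0(A)+\mu_0(-A)$. The measure $\mu$ is even and absolutely
continuous, and its total mass is $2\tau^*(\CC)$.

Let $x\in\partial K$, and use Fact \ref{fact:polar}. If $F_x$ is a single
point, then $T_x(K)$ is an open half-space, so $\mu(T_x(K))=\tau^*(\CC)\ge1$.
If $F_x\sub G_j$, then $T_x(K)$ contains the balls of all the atoms in $C_j$,
so $\mu(T_x(K))\ge\nu(C_j)\ge1$. If $F_x\sub-G_j$, the same holds with the
reflected balls. Hence $I^*(K)\le2\tau^*(\CC)$.
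\end{proof}

\begin{rem}
The examples can be made into polytopes, with an arbitrarily small loss in the
bound for $I^*$. The cones of Lemma \ref{lem:matrix} are polyhedral, so the
$G_j$ are polytopes. Take symmetric polytopes $L_s\sub L$ which contain all the
$G_j$ and converge to $L$. Each $F_{j,w}$ lies in $\partial L_s$, so Step 4
applies to $L_s^\circ$. For a compact set $F$, write $F^-$ for the set of
vectors having negative inner product with all of $F$. If facets $F_s$ of
$L_s$ converge along a subsequence to $F$, then $F$ is a convex subset of
$\partial L$. By Fatou's lemma, $\liminf\mu(F_s^-)\ge\mu(F^-)\ge1$ along this
subsequence. Blaschke's selection theorem now gives
$\limsup I^*(L_s^\circ)\le2\tau^*(\CC)$.

By Lov\'asz's bound, a polytope with an exponential ratio $I/I^*$ must have
doubly exponentially many vertices.
\end{rem}

\section{A remark on the covering index}\label{sec:index}

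In Step 4 above, any small set of directions left one scale unattended, and at
that scale it had to deal with a whole cube. A bipyramid over a cube has such
a scale for every finite covering by half-size copies.

\begin{proof}[Proof of Theorem \ref{thm:half}]
The upper bound is \eqref{eq:RZ} with $T=\frac12K$. For the lower bound, let
\[
K=\{(x,t)\in\R^{n-1}\times\R:\ \|x\|_\infty+|t|\le1\},
\]
and suppose that finitely many translates $(z_i,s_i)+\frac12K$ cover $K$.
Choose $t\in(0,\frac12)$ with $t<\frac12|s_i|$ for every non-zero $s_i$. Then
$|t-s_i|\ge t$ for all $i$. So the section of each translate at height $t$ is
contained in a cube of side $1-2t$ with edges parallel to the axes. The
section of $K$ at this height contains the $3^{n-1}$ points of
$\{-(1-t),0,1-t\}^{n-1}$. Their mutual $\ell_\infty$-distances are at least
$1-t>1-2t$, so no translate contains two of them.
\end{proof}

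Let $\gamma_s(K)$ be the least $\lambda$ such that $s$ translates of
$\lambda K$ cover $K$. Bezdek and Khan \cite{BK16} defined the covering index
\[
\coin(K)=\inf\Bigl\{\frac s{1-\gamma_s(K)}:\ \gamma_s(K)\le\frac12\Bigr\}.
\]
They proved that cubes minimize it in every dimension and that discs maximize
it in the plane. They asked whether $\coin(K)\le\coin(B_2^n)$ for every convex
body $K\sub\R^n$, where $B_2^n$ is the Euclidean ball.

Directly from the definition,
\[
N(K,\tfrac12K)\le\coin(K)\le2N(K,\tfrac12K).
\]
By a theorem of Rogers \cite{Ro63}, $N(B_2^n,\frac12B_2^n)\le Cn^{5/2}2^n$ for
a universal constant $C$. Thus $\coin(B_2^n)\le2Cn^{5/2}2^n$, while the
bipyramid above has covering index at least $3^{n-1}$. The answer is therefore
negative in all sufficiently high dimensions.

\end{document}
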